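\documentclass[11pt]{amsart}
\usepackage[hmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ctype}{ctype}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cw}{c}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of the charge monomial basis theorem]
{A short proof of the charge monomial basis theorem for the Garsia-Procesi ring}
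\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanada proved that the charge monomials satisfying a catabolizability condition form a basis of the Garsia-Procesi ring $R_\mu$, and that this basis is the descent basis of Carlsson and Chou. We give a short proof of both statements that assumes only the dimension of $R_\mu$ and textbook properties of Schensted insertion. Linear independence comes from the rearrangement inequality. The equality of the two sets and their cardinality both come from one lemma about cocharge words. Hanada's lower bound for the catabolizability type of a shuffle is an immediate consequence.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $S_n$ permutes the variables of $\mathbb{C}[\xx]=\mathbb{C}[x_1,\dots,x_n]$. Dividing by the symmetric polynomials without constant term gives the \textit{coinvariant ring} $R_{1^n}$, which is the cohomology ring of the flag variety. Each partition $\mu$ of $n$ determines a further quotient $R_\mu$, the \textit{Garsia-Procesi ring}. It is the cohomology ring of the Springer fiber of Jordan type $\mu$, and its presentation was found by De Concini--Procesi \cite{DP} and Tanisaki \cite{Tanisaki}.

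Garsia and Procesi \cite{GP} found a basis of $R_\mu$ among the Artin monomials. Carlsson and Chou \cite{CC} found one among the Garsia-Stanton descent monomials \cite{GS}, with exponents given by shuffles of descent words. Hanada \cite{Hanada} then described the latter basis in terms of the charge word $\cw(w)$ of a permutation, its insertion tableau $P(w)$, and Lascoux's catabolizability type.

\begin{thmA}[Hanada \cite{Hanada}]
For every partition $\mu$ of $n$, the monomials
\[\{\xx^{\cw(w)} \mid w\in S_n,\ \ctype(P(w)^t)\unrhd\mu\}\]
form a basis of $R_\mu$, and they are exactly the monomials of the Carlsson--Chou basis.
\end{thmA}

The proof in \cite{Hanada} has three substantial inputs. Blasiak's catabolism insertion algorithm \cite{Blasiak} is used to write each charge word in the set as a shuffle. Lascoux's formula for the modified Hall-Littlewood polynomials \cite{Lascoux,SW} gives the size of the set. The theorem of Carlsson and Chou gives linear independence. Their proof in turn uses the descent order in coinvariant rings, and counts the shuffles with the compositional shuffle theorem \cite{CM}, although Hanada observes that this last step can be avoided. Chou and Hanada \cite{CH} have since extended the basis to $\Delta$-Springer modules.

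We prove Theorem A without any of these three inputs, and without assuming the descent basis theorem for $R_{1^n}$. There are three steps.
\begin{enumerate}
\item To each shuffle we attach an explicit linear functional on $R_\mu$. By the rearrangement inequality, these functionals are triangular against the monomials when the exponents are ordered by a sum of squares.
\item On cocharge words, one step of catabolism deletes one zero from each word in a shuffle (Lemma \ref{lem:key}). This identifies the catabolizability type by induction.
\item The same lemma, with the commutation of the complete symmetric functions in the plactic algebra, shows that removing the first row of $\mu$ divides the number of shuffles by $\binom{n}{\mu_1}$.
\end{enumerate}
The only results we quote are the dimension \eqref{eq:dim} of $R_\mu$ and the four standard facts in Section \ref{subsec:RSK}. Earlier ideas that enter each step are credited in a remark following that step.

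The argument also proves the second theorem of \cite{Hanada}, which is obtained there from a new insertion algorithm.

\begin{thmB}[Hanada \cite{Hanada}]
If $w,w^{(1)},\dots,w^{(l)}$ are permutations and $\cc(w)$ is a shuffle of $\cc(w^{(1)}),\dots,\cc(w^{(l)})$, then
\[\ctype(w)\unrhd\ctype(w^{(1)})+\cdots+\ctype(w^{(l)}),\]
where partitions are added part by part.
\end{thmB}

Section \ref{sec:background} fixes the combinatorial notation, and Section \ref{sec:rings} defines the ring and the two sets of monomials. Theorem A is proved in Section \ref{sec:basis} and Theorem B in Section \ref{sec:ctype}.

\section{Background}\label{sec:background}

\subsection{Words and Partitions}
The letters of our words are nonnegative integers. For a word $v$, we write $\rev(v)$ for its reversal and $v^+$ for the result of adding $1$ to every letter. The word consisting of $m$ zeros is $0^m$. A word $z$ is a \textit{shuffle} of $z^{(1)},\dots,z^{(l)}$ if its positions can be colored with $l$ colors so that the subword of color $j$ is $z^{(j)}$.

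For a partition $\mu$, let $\mu^t$ be its transpose and let $\hat\mu=(\mu_2,\mu_3,\dots)$. Dominance order is written $\unrhd$, and it is reversed by transposition. Tableaux are drawn in French notation. The \textit{reading word} $\rw(T)$ lists the rows of $T$ from top to bottom, so it ends with the first row.

\subsection{Schensted correspondence}\label{subsec:RSK}
Let $P(z)$ be the insertion tableau of a word $z$. The \textit{standardization} $\std(z)$ is the permutation obtained by numbering the $0$'s of $z$ from left to right, then the $1$'s, and so on. A tableau is standardized through its reading word. \textit{Knuth equivalence} is generated by the following moves on three consecutive letters:
\[acb\leftrightarrow cab\quad(a\le b<c),\qquad bac\leftrightarrow bca\quad(a<b\le c).\]
We use four facts from \cite[Chapters 1--4]{Fulton} and \cite[Chapter 7 and its Appendix 1]{EC2}.
\begin{enumerate}
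\item[(S1)] Each word $z$ is Knuth equivalent to the reading word of exactly one semistandard tableau, namely $P(z)$.
\item[(S2)] $P(\std(z))=\std(P(z))$.
\item[(S3)] $P(\rev(w))=P(w)^t$ for $w\in S_n$.
\item[(S4)] (Pieri rule.) The map $(u,v)\mapsto P(uv)$ is a bijection from pairs of weakly increasing words of lengths $p$ and $q$ to semistandard tableaux of the shapes $(p+q-k,k)$ with $0\le k\le\min(p,q)$.
\end{enumerate}

\subsection{Cocharge and Charge}
Let $w$ be a word with distinct letters. Give its smallest letter the label $0$, and go through the other letters in increasing order. Each receives the label of its predecessor in this order, plus $1$ if it stands to the left of that predecessor. Replacing the letters by their labels gives the \textit{cocharge word} $\cc(w)$. We count the empty word as a cocharge word. The \textit{charge word} of $w$ is $\cw(w)=\rev(\cc(\rev(w)))$.

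\begin{lemma}\label{lem:cc}
For $w\in S_n$ we have $\std(\cc(w))=w$. A word $z$ is a cocharge word if and only if
\begin{equation}\label{eq:crit}
\text{for each $k>0$ occurring in $z$, some $k$ stands to the left of some $k-1$.}
\end{equation}
In particular, every shuffle of cocharge words is a cocharge word.
\end{lemma}

\begin{proof}
Labels weakly increase with the letters, and letters with equal labels increase from left to right. This gives the first claim. The smallest letter with label $k>0$ stands to the left of its predecessor, which gives \eqref{eq:crit}. Conversely, \eqref{eq:crit} puts the leftmost $k$ to the left of the rightmost $k-1$, and then labeling $\std(z)$ returns $z$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $w=V\,1\,2\cdots m\,U$ be a permutation, with $m\ge1$. Write $\cc(UV)=uv$, where $u$ has the length of $U$. Then $\cc(w)=v^+\,0^m\,u$.
\end{lemma}

\begin{proof}
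We must show that the label of a letter $i>m$ in $w$, minus its label in $UV$, is $0$ for $i$ in $U$ and $1$ for $i$ in $V$. This is clear for $i=m+1$. If $i$ and $i+1$ both lie in $U$ or both lie in $V$, the difference is the same for the two letters. If $i$ is in $U$ and $i+1$ is in $V$, the label goes up only in $w$. If $i$ is in $V$ and $i+1$ is in $U$, it goes up only in $UV$.
\end{proof}

\subsection{Catabolism and catabolizability}
Let $T$ be a standard tableau, and let $d=d(T)$ be maximal such that its first row begins with $1,2,\dots,d$. Write
\begin{equation}\label{eq:rw}
\rw(T)=V\,1\,2\cdots d\,U,
\end{equation}
so that $1\cdots d\,U$ is the first row. \textit{Catabolism} sends $T$ to $K(T)=P(1\cdots d\,UV)$. The \textit{catabolizability type} of $T$ is
\[\ctype(T)=\bigl(d(T),\ d(K(T))-d(T),\ d(K^2(T))-d(K(T)),\ \dots\bigr),\]
with trailing zeros omitted. For a word $w$ with distinct letters, put $\ctype(w)=\ctype(P(\std(w)))$.

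The tableau $K(T)$ is $P(UV)$ with $1,\dots,d$ placed at the front of its first row, and these letters stay in place under further catabolisms. Hence $\lambda=\ctype(T)$ is determined by the recursion
\begin{equation}\label{eq:ctype}
\lambda_1=d,\qquad(\lambda_2,\lambda_3,\dots)=\ctype(UV).
\end{equation}

\begin{ex}
Let $T$ have first row $124$ and second row $35$. Then $d=2$, $U=4$ and $V=35$. We have $\cc(435)=1\,01$ and $\cc(35124)=12\,00\,1$, as Lemma \ref{lem:rotate} predicts. Iterating \eqref{eq:ctype} gives $\ctype(T)=(2,1,1,1)$.
\end{ex}

\section{Coinvariant Ring and Garsia-Procesi Ring}\label{sec:rings}

For $S\subseteq\{1,\dots,n\}$, let $e_d(S)$ be the elementary symmetric polynomial of degree $d$ in the variables $x_i$ with $i\in S$. For $\mu\vdash n$, let $p_k(\mu)=n-(\mu^t_1+\cdots+\mu^t_k)$. Then $R_\mu=\mathbb{C}[\xx]/I_\mu$, where
\[I_\mu=\bigl\langle e_d(S)\ \big|\ d>|S|-p_{n-|S|}(\mu)\bigr\rangle.\]
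It is classical \cite{DP,Tanisaki,GP} that
\begin{equation}\label{eq:dim}
\dim R_\mu=\frac{n!}{\mu_1!\,\mu_2!\cdots}.
\end{equation}

The \textit{descent words} of length $n$ are the exponent vectors of the monomials
\[g_\tau=\prod_{i:\,\tau_i>\tau_{i+1}}x_{\tau_1}\cdots x_{\tau_i},\qquad\tau\in S_n.\]
They are the same as the charge words. Indeed, if $w$ has the letters $1,\dots,n$ in positions $\tau_n,\dots,\tau_1$, then the entry of $\cw(w)$ in position $\tau_j$ counts the descents $i\ge j$ of $\tau$, so $\xx^{\cw(w)}=g_\tau$.

The exponent sets of Carlsson--Chou and of Hanada are, respectively,
\begin{align*}
\mathcal{D}_{\mu^t}&=\{\text{shuffles of descent words of lengths }\mu^t_1,\mu^t_2,\dots\},\\
\mathcal{C}_\mu&=\{\cw(w)\mid w\in S_n,\ \ctype(P(w)^t)\unrhd\mu\}.
\end{align*}
We will work with their reversals.

\begin{defn}
Let $\cS_\mu$ be the set of shuffles of $\mu_1$ cocharge words of lengths $\mu^t_1,\dots,\mu^t_{\mu_1}$. For the empty partition, this set consists of the empty word. Let
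\[\mathcal{K}_\mu=\{\cc(w)\mid w\in S_n,\ \ctype(w)\unrhd\mu\}.\]
\end{defn}

Then $\mathcal{D}_{\mu^t}=\rev(\cS_\mu)$, and $\mathcal{C}_\mu=\rev(\mathcal{K}_\mu)$ by (S3).

\section{Charge Monomial Basis of the Garsia-Procesi ring}\label{sec:basis}

Reversing the order of the variables preserves $I_\mu$, so the main theorem takes the following equivalent form.

\begin{thmA}
We have $\mathcal{K}_\mu=\cS_\mu$, and $\{\xx^z\mid z\in\cS_\mu\}$ is a basis of $R_\mu$.
\end{thmA}

\subsection{Linear independence}

\begin{prop}\label{prop:indep}
The monomials $\xx^z$ with $z\in\bigcup_{\lambda\unrhd\mu}\cS_\lambda$ are linearly independent in $R_\mu$.
\end{prop}

\begin{proof}
For a word $b$ of length $n$, put
\[W(b)=\sum_{i=1}^n(nb_i+i)^2.\]
Given $z\in\cS_\lambda$ with $\lambda\unrhd\mu$, we construct a linear functional $\phi_z$ on $\mathbb{C}[\xx]$ such that
\begin{enumerate}
\item[(a)] $\phi_z(I_\mu)=0$;
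\item[(b)] $\phi_z(\xx^z)=1$, and $\phi_z(\xx^b)=0$ whenever $b\ne z$ and $W(b)\le W(z)$.
\end{enumerate}
This suffices: given a nontrivial relation among the monomials, apply $\phi_z$ for a term $\xx^z$ of the relation with $W(z)$ maximal.

Split the positions into blocks $A_j$ of sizes $\lambda^t_j$ such that $z|_{A_j}=\cc(\sigma_j)$ for permutations $\sigma_j$. Define a word $r$ by letting $r|_{A_j}$ be $\sigma_j$ with every letter lowered by $1$. Put
\[t_i=n(r_i-z_i)-i.\]
Go through a block in order of increasing $r$, starting from the position where $r_i=z_i=0$. A step to the left keeps $r_i-z_i$ fixed and decreases $i$. A step to the right raises $r_i-z_i$ by $1$ and raises $i$ by less than $n$. Hence $r-z$ has nonnegative entries, and \textit{within each block, $t_i$ increases strictly with $r_i$}.

Let $G\subseteq S_n$ be the group of permutations preserving every block, and let $N=\sum_{\pi\in G}\sgn(\pi)\,\pi$. Define
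\[\phi_z(f)=\text{the coefficient of $\xx^r$ in }N(\xx^{r-z}f).\]

To prove (a), let $J$ be the ideal generated by all $e_d(A_j)$ with $d>0$. For any polynomial $g$ we have $N(e_d(A_j)\,g)=e_d(A_j)\,N(g)$. The polynomial $N(g)$ is divisible by the product of the Vandermonde determinants of the blocks, and this product has the same degree as $\xx^r$. So $\xx^r$ does not occur in $e_d(A_j)N(g)$, and $\phi_z(J)=0$.

Now let $e_d(S)$ be a generator of $I_\mu$, and put $k=n-|S|$. Let $B$ be the union of the blocks not contained in $S$. There are at most $k$ of them, and $\lambda^t\unlhd\mu^t$, so $|B|\le n-p_k(\mu)$. Therefore
\[|S\cap B|=|B|-k\le|S|-p_k(\mu)<d.\]
The rest of $S$ is a union of whole blocks, so $e_d(S)\equiv e_d(S\cap B)=0$ modulo $J$. Thus $I_\mu\subseteq J$.

To prove (b), note that only the identity of $G$ fixes $r$, so $\phi_z(\xx^z)=1$. If $\phi_z(\xx^b)\neq0$, then some $\pi\in G$ satisfies $b_i+r_i-z_i=r_{\pi(i)}$ for all $i$. Equivalently, $nb_i+i=nr_{\pi(i)}-t_i$. It follows that
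\[W(b)-W(z)=2n\Bigl(\sum_i r_it_i-\sum_i r_{\pi(i)}t_i\Bigr).\]
If $b\ne z$, then $\pi$ is not the identity, and the right side is positive by the rearrangement inequality applied in each block.
\end{proof}

\begin{ex}
Take $z=1001\in\cS_{(2,1,1)}$ with blocks $\{1,3,4\}$ and $\{2\}$. Then $r=1002$ and $r-z=0001$. The functional $\phi_z$ takes the values $1,-1,-1,1$ on $x_1x_4,\ x_1^2,\ x_3x_4,\ x_3^2$ and vanishes on all other monomials. The corresponding values of $W$ are $102,110,118,142$.
\end{ex}

\begin{rem}
The passage from $I_\mu$ to $J$ is the map of Carlsson and Chou \cite{CC} from $R_\mu$ to a tensor product of coinvariant rings. They also argue by triangularity, using the descent order. Testing polynomials against products of Vandermonde determinants goes back to Bergeron and Garsia \cite{BG}, and is applied to higher Specht polynomials in \cite{CGH}. For $R_{1^n}$, antisymmetrizing against a complementary exponent appears in work of Ariki, Terasoma and Yamada \cite{ATY}. Here the weight $W$ replaces the descent order and its straightening law.
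\end{rem}

\subsection{Shuffles and catabolism}

\begin{lemma}\label{lem:knuth}
The set $\cS_\mu$ is a union of Knuth classes. For a permutation $w$, the word $\cc(\rw(P(w)))$ is the reading word of $P(\cc(w))$.
\end{lemma}

\begin{proof}
Color a word of $\cS_\mu$ as a shuffle and apply a Knuth move, letting the letters carry their colors. Each colored subword still satisfies \eqref{eq:crit}, except possibly when the move reverses an adjacent pair $k,k-1$ of a single color. In that case the move is one of
\[\underline{k,\,k-1},\,k-1\ \to\ k-1,\,\underline{k,\,k-1},
\qquad\qquad
k,\,\underline{k,\,k-1}\ \to\ \underline{k,\,k-1},\,k.\]
Color the new word so that the underlined pair keeps its color, and so does the third letter. If these two colors differ, no colored subword changes. If they agree, the underlined pair shows that \eqref{eq:crit} still holds. This proves the first claim.

By the first claim for $\mu=(1^n)$, the reading word of $P(\cc(w))$ is a cocharge word. Its standardization is $\rw(P(w))$ by (S2), so the second claim follows from Lemma \ref{lem:cc}.
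\end{proof}

The next lemma drives both of the remaining propositions.

\begin{lemma}\label{lem:key}
Let $\mu$ be a partition with first part $m\geq1$. For any word $v$ and any weakly increasing word $u$,
\[v^+\,0^m\,u\in\cS_\mu\iff uv\in\cS_{\hat\mu}.\]
\end{lemma}

\begin{proof}
For arbitrary words $u'$ and $v'$, Lemma \ref{lem:rotate} shows that $(v')^+0\,u'$ is a cocharge word if and only if $u'v'$ is one. For the ``only if'' direction, note that the displayed $0$ is the leftmost zero, so it labels the letter $1$.

Suppose $uv\in\cS_{\hat\mu}$. Then $uv$ is a shuffle of $m$ cocharge words of lengths $\mu^t_j-1$, some possibly empty. Write the $j$th as $u^{(j)}v^{(j)}$, where $u^{(j)}$ is the part lying in $u$. Then $v^+0^mu$ is a shuffle of the cocharge words $(v^{(j)})^+0\,u^{(j)}$, so it lies in $\cS_\mu$.

Conversely, color $v^+0^mu\in\cS_\mu$ as a shuffle. Each of the $m$ colors occurs on some zero. The zeros are consecutive because $u$ is weakly increasing, so permuting their colors changes no colored subword. We may therefore assume that the first $m$ zeros have distinct colors. The colored subwords now have the form $(v^{(j)})^+0\,u^{(j)}$, and $uv$ is a shuffle of the cocharge words $u^{(j)}v^{(j)}$.
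\end{proof}

\begin{prop}\label{prop:ctype}
Let $w\in S_n$ and $\lambda=\ctype(w)$. Then $\lambda$ is a partition of $n$ and $\cc(w)\in\cS_\lambda$. If $\cc(w)\in\cS_\mu$, then $\lambda\unrhd\mu$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{lem:knuth} we may assume that $w=\rw(T)$ for a standard tableau $T$. In the notation of \eqref{eq:rw}, Lemma \ref{lem:rotate} gives
\[\cc(w)=v^+\,0^d\,u,\qquad\text{where }uv=\cc(UV).\]
By Lemma \ref{lem:knuth}, $\cc(w)$ is the reading word of a semistandard tableau $Z$ with first row $0^du$. In particular, $u$ is weakly increasing. If $d<n$, then the letter $d+1$ lies in $V$ and has label $1$, so $u$ contains no zero. Hence the first part $d$ of $\ctype(w)$ is the number of zeros in $\cc(w)$.

By \eqref{eq:ctype} and induction, $\hat\lambda=\ctype(UV)$ is a partition and $uv\in\cS_{\hat\lambda}$. By the last observation applied to $UV$, the part $\lambda_2$ is the number of zeros in $uv$, which is the number of $1$'s in $v^+$. Each of these $1$'s sits directly above a $0$ in $Z$, so $\lambda_2\le d$. Thus $\lambda$ is a partition, and Lemma \ref{lem:key} gives $\cc(w)\in\cS_\lambda$.

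Now suppose $\cc(w)\in\cS_\mu$, and color it as a shuffle. In each colored subword, keep the rightmost zero and give every other zero a new color of its own. This preserves \eqref{eq:crit}. So $\cc(w)\in\cS_\nu$ for a partition $\nu$ with $\nu_1=d$, and $\nu\unrhd\mu$ because $\nu^t$ arises from $\mu^t$ by splitting parts. Lemma \ref{lem:key} gives $uv\in\cS_{\hat\nu}$, so $\hat\lambda\unrhd\hat\nu$ by induction. Since $\lambda_1=\nu_1$, we conclude that $\lambda\unrhd\nu\unrhd\mu$.
\end{proof}

\begin{rem}
Proposition \ref{prop:ctype} is close to Blasiak's Greene-type theorem for catabolizability, and the recoloring in Lemma \ref{lem:knuth} is his argument for chains \cite{Blasiak}. Hanada \cite{Hanada} derives $\cc(w)\in\cS_\lambda$ from Blasiak's algorithm. That $\lambda$ is a partition is due to Lascoux \cite{Lascoux}.
\end{rem}

\subsection{Counting the shuffles}
We work in the plactic algebra \cite{LS}. Its elements are formal, possibly infinite, integer combinations of Knuth classes, and the product is induced by concatenation. The map $v\mapsto v^+$ induces a ring endomorphism.

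Let $\hh_p$ be the sum of all weakly increasing words of length $p$, with $\hh_0=1$. By (S1) and (S4), the $\hh_p$ commute. So there is a ring homomorphism $f\mapsto\ff$ from the ring of symmetric functions $\Lambda=\mathbb{Z}[h_1,h_2,\dots]$ to the plactic algebra, with $h_p\mapsto\hh_p$.

\begin{prop}\label{prop:count}
For $\mu\vdash n$ we have $|\cS_\mu|=n!/(\mu_1!\,\mu_2!\cdots)$.
\end{prop}

\begin{proof}
Put $m=\mu_1$. It is enough to show that $|\cS_\mu|=\binom nm|\cS_{\hat\mu}|$.

Write $[0]$ for the one-letter word $0$. A weakly increasing word either begins with $0$ or contains no $0$, so $\hh_{p+1}=[0]\,\hh_p+\hh_{p+1}^+$. Hence
\[\hh_p\hh_1=\hh_1\hh_p=(\hh_1^++[0])\,\hh_p=\hh_1^+\hh_p+\hh_{p+1}-\hh_{p+1}^+\hh_0.\]
The span of the elements $\ff^+\hh_p$, with $f\in\Lambda$ and $p\ge0$, therefore contains $1$ and is closed under right multiplication by $\hh_1$. So there are $f_p\in\Lambda$, almost all zero, with
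\begin{equation}\label{eq:expand}
\hh_1^n=\sum_{p\ge0}\ff_p^+\,\hh_p.
\end{equation}
Replace the letter $0$ by a commuting variable $s$, and the positive letters by the variables of $\Lambda$. Then \eqref{eq:expand} becomes $(s+h_1)^n=\sum_pf_p\sum_{j\le p}s^jh_{p-j}$. The coefficient of $s^m$ gives
\begin{equation}\label{eq:coeff}
\binom nm h_1^{n-m}=\sum_{p\ge m}h_{p-m}f_p\qquad\text{in }\Lambda.
\end{equation}

By Lemma \ref{lem:knuth}, the indicator function of the finite set $\cS_\mu$ extends to a linear functional $\chi_\mu$ on the plactic algebra. Every word of $\cS_\mu$ has at least $m$ zeros. So a word occurring in $v^+\hh_p$ can lie in $\cS_\mu$ only if it has the form $v^+0^mu$, with $u$ weakly increasing of length $p-m$. By Lemma \ref{lem:key}, for every word $v$,
\[\chi_\mu(v^+\hh_p)=
\begin{cases}\chi_{\hat\mu}(\hh_{p-m}\,v)&\text{if }p\ge m,\\0&\text{if }p<m.\end{cases}\]
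Since $\hh_1^n$ is the sum of all words of length $n$, equations \eqref{eq:expand} and \eqref{eq:coeff} yield
\[|\cS_\mu|=\chi_\mu(\hh_1^n)=\chi_{\hat\mu}\Bigl(\sum_{p\ge m}\hh_{p-m}\ff_p\Bigr)
=\binom nm\chi_{\hat\mu}(\hh_1^{n-m})=\binom nm|\cS_{\hat\mu}|.\qedhere\]
\end{proof}

\begin{rem}
Moving the first row of a tableau to the other end of its reading word is the idea behind the combinatorial proofs of the Morris recurrence for Kostka-Foulkes polynomials, due to Lascoux and Sch\"utzenberger; see Butler \cite{Butler} and Shimozono--Weyman \cite{SW}. Since we need only a cardinality, the expansion \eqref{eq:expand} takes the place of the sign-reversing involution in those proofs.
\end{rem}

\begin{proof}[Proof of Theorem A]
Every word of $\cS_\mu$ is a cocharge word by Lemma \ref{lem:cc}, so Proposition \ref{prop:ctype} gives
\[\cS_\mu\ \subseteq\ \mathcal{K}_\mu\ \subseteq\ \bigcup_{\lambda\unrhd\mu}\cS_\lambda.\]
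The set on the left has $\dim R_\mu$ elements, by Proposition \ref{prop:count} and \eqref{eq:dim}. The monomials indexed by the set on the right are linearly independent in $R_\mu$, by Proposition \ref{prop:indep}. Hence the three sets are equal, and they index a basis.
\end{proof}

\section{Properties of catabolizability type}\label{sec:ctype}

Proposition \ref{prop:ctype} says that $\ctype(w)$ is the greatest partition $\mu$ in dominance order for which $\cc(w)\in\cS_\mu$. The bound for shuffles follows directly.

\begin{proof}[Proof of Theorem B]
Let $\lambda^{(j)}=\ctype(w^{(j)})$ and $\nu=\lambda^{(1)}+\cdots+\lambda^{(l)}$. By Proposition \ref{prop:ctype}, each $\cc(w^{(j)})$ is a shuffle of cocharge words whose lengths are the column lengths of $\lambda^{(j)}$. The columns of all the $\lambda^{(j)}$ together are the columns of $\nu$. So $\cc(w)\in\cS_\nu$, and the same proposition gives $\ctype(w)\unrhd\nu$.
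\end{proof}

\end{document}
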